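# Casselman's problem for arbitrary reductive $p$-adic groups: duality, exact poles and the product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakasuji and Naruse computed the transition matrices between the standard basis and Casselman's basis of Iwahori-fixed vectors, and proved a duality between them, for split groups and regular characters. We extend this to all connected reductive groups and all unramified characters. We then determine exactly the poles of every transition coefficient, and of every matrix entry of the intertwining operators on Iwahori-fixed vectors. Finally, we decide for every group when the Bump–Nakasuji product formula holds. With unequal parameters, a Schubert variety must be smooth in both of two Langlands dual flag varieties.

## 1. Introduction

### 1.1. Setting

Let $G$ be a connected reductive group over a $p$-adic field. We use the set-up of Casselman [Ca]: a minimal parabolic subgroup, a special maximal compact subgroup containing an Iwahori subgroup $J$, and the relative Weyl group $W$. Write $\le$ for the Bruhat order, $w_0$ for the longest element, and $\varepsilon_w=(-1)^{\ell(w)}$.

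For an unramified character $\chi$, let $I(\chi)$ be the principal series. The space $I(\chi)^J$ has a standard basis $\varphi_u$ $(u\in W)$, with $\varphi_u(w)=\delta_{u,w}$. We use it to identify all these spaces with $\mathbb C^W$. Let $\mathcal A_v:I(\chi)\to I(v^{-1}\chi)$ be the standard intertwining operator. For regular $\chi$, Casselman's basis is defined by $(\mathcal A_vf_u)(1)=\delta_{u,v}$. Put $\psi_u=\sum_{x\ge u}\varphi_x$. Casselman's problem concerns the coefficients in
$$\varphi_u=\sum_v b_{u,v}f_v,\quad f_u=\sum_v a_{u,v}\varphi_v,\quad \psi_u=\sum_v m_{u,v}f_v,\quad f_u=\sum_v\tilde m_{u,v}\psi_v .$$

Let $R$ be the coroot system of the reduced root system attached to the affine Weyl group of $G$. For split $G$, it is the root system of the dual group. Put $Q=\mathbb ZR$ and $T=\operatorname{Hom}(Q,\mathbb C^\times)$. The character $\chi$ determines a point $z\in T$, and every point of $T$ arises.

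Each $\beta\in R$ carries two integers $q_\beta,q^*_\beta\ge2$, which depend only on its $W$-orbit. In Casselman's notation they are $q_\alpha q_{\alpha/2}$ and $q_\alpha$, where $\alpha=\beta^\vee$. They satisfy
$$q^*_\beta=q_\beta\quad\text{unless}\quad\langle Q,\beta^\vee\rangle\subset2\mathbb Z.\tag{1}$$
Put $t_\beta=q_\beta^{-1}$, $\mu_\beta=(q_\beta q_\beta^*)^{-1/2}$, $\nu_\beta=(q^*_\beta/q_\beta)^{1/2}$ and
$$c_\beta=\frac{(1-\mu_\beta z^\beta)(1+\nu_\beta z^\beta)}{1-z^{2\beta}} .$$
For split $G$ all the parameters equal the residue cardinality $q$, and $c_\beta=(1-q^{-1}z^\beta)/(1-z^\beta)$.

We need only two facts about intertwining operators [Ca, §3, in particular Theorem 3.4]. Let $s=s_\alpha$ be a simple reflection. If $sv>v$, then $\mathcal A_{sv}=\mathcal A_v\circ\mathcal A_s$. If $su>u$, then
$$\mathcal A_s\varphi_u=(c_\alpha-1)\varphi_u+t_\alpha\varphi_{su},\qquad \mathcal A_s\varphi_{su}=\varphi_u+(c_\alpha-t_\alpha)\varphi_{su}.\tag{2}$$

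For $\beta\in R^+$, a **$\beta$-wall** is an irreducible component of the polar divisor of $c_\beta$ in $T$. The $\beta$-walls are $\{z^\beta=1\}$ and, if $q_\beta^*\ne q_\beta$, also $\{z^\beta=-1\}$. For $u\le v$ put
$$S(u,v)=\{\beta\in R^+:u\le s_\beta v<v\},\qquad S'(u,v)=\{\beta\in R^+:u<s_\beta u\le v\}.$$
Let $X^u=\overline{B^-uB/B}$ be the opposite Schubert variety in the complex flag variety with root system $R$. Let $\check X^u$ be the corresponding variety for $R^\vee$.

### 1.2. Previous results

All the following results assume that $G$ is split.

* Nakasuji and Naruse [NN, Theorems 1 and 3] proved $a_{u,v}=\varepsilon_u\varepsilon_vb_{vw_0,uw_0}$ and deduced closed formulas for regular $\chi$. Bump and Nakasuji [BN2] gave another proof of this duality. Related subword formulas appear in [SZZ, SXZ].

* Aluffi, Mihalcea, Schürmann and Su [AMSS] proved that $\prod_{\beta\in S(u,v)}(1-z^\beta)$ clears the denominators of $b_{u,v}$ and $m_{u,v}$, as conjectured in [BN2]. Brubaker, Bump, Hardt and Spink [BBHS] simplified the proof of this upper bound. Bump and Chetard [BC] bound the denominators of more general matrix coefficients.

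* Using motivic Chern classes, [AMSS] also proved the Bump–Nakasuji–Naruse conjecture. It says that the product formula
$$m_{u,v}=\prod_{\beta\in S(u,v)}c_\beta\tag{P}$$
holds if and only if $X^u$ is smooth at $v$.

### 1.3. New results

From now on $G$ is arbitrary.

**Theorem A (transition matrices and duality).**

(a) *Let $v=s_1\cdots s_n$ be reduced, let $\alpha_j$ be the simple root of $s_j$, and put $\beta_j=s_1\cdots s_{j-1}\alpha_j$. Then $b_{u,v}=\sum\prod_j\omega_j$. The sum is over sequences $1=x_0,x_1,\dots,x_n=u$ with $x_j\in\{x_{j-1},x_{j-1}s_j\}$, and $\omega_j$ is given by the table.*

| | $x_j=x_{j-1}s_j$ | $x_j=x_{j-1}$ |
|---|---|---|
| $x_{j-1}s_j>x_{j-1}$ | $1$ | $c_{\beta_j}-1$ |
| $x_{j-1}s_j<x_{j-1}$ | $t_{\beta_j}$ | $c_{\beta_j}-t_{\beta_j}$ |

(b) *We have $a_{u,v}=\varepsilon_u\varepsilon_v\,b_{vw_0,uw_0}$ and $\tilde m_{u,v}=\varepsilon_u\varepsilon_v\,m_{vw_0,uw_0}$.*

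(c) *Let $\tau\in T$ be any point, and let $W(\tau)$ be generated by the $s_\beta$ such that $\tau$ lies on a $\beta$-wall. For a coset $\Omega=W(\tau)v$, let $\Pi_\Omega(z)$ be the projector onto the span of the $f_y$, $y\in\Omega$, along the other $f_y$. Then $\Pi_\Omega$ is regular at $\tau$. The image of $\Pi_\Omega(\tau)$ contains a unique vector $f^\tau_v$ with $f_v^\tau(y)=\delta_{v,y}$ for all $y\in\Omega$. The $f^\tau_v$ form a basis, which is Casselman's basis if $W(\tau)=1$, and*
$$\varphi_u=\sum_v\Big(\sum_{y\in W(\tau)v}\varepsilon_y\varepsilon_v\,b_{u,y}\,b_{vw_0,yw_0}\Big)(\tau)\;f^\tau_v .$$

**Theorem B (exact poles).** *Let $u\le v$, and let*
$$\phi=\varphi_u+\sum_{x>u}\lambda_x\varphi_x\qquad(\lambda_x\in\mathbb C\text{ arbitrary constants}).\tag{3}$$
*Then $(\mathcal A_v\phi)(1)$ has a pole of order exactly one along every $\beta$-wall with $\beta\in S(u,v)$, and no other pole. Consequently:*

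(a) *$b_{u,v}$ and $m_{u,v}$ have the same polar divisor as $\prod_{\beta\in S(u,v)}c_\beta$.*

(b) *$a_{u,v}$ and $\tilde m_{u,v}$ have the same polar divisor as $\prod_{\beta\in S'(u,v)}c_\beta$.*

(c) *For arbitrary $u,v,w\in W$, the matrix entry $(\mathcal A_v\varphi_u)(w)$ vanishes unless $uw^{-1}\le v$. If $uw^{-1}\le v$, it has the same polar divisor as $\prod_{\beta\in S(uw^{-1},v)}c_\beta$.*

Both sides of (P) factor over the irreducible components of $R$. The factors depend on independent variables and tend to $1$ as $z^\alpha\to0$ for all simple $\alpha$. So it suffices to study (P) for irreducible $R$. Let $\ell_{\rm sh}(w)$ be the number of letters belonging to short roots in a reduced word for $w$. In simply-laced type, all roots count as long.

**Theorem C (the product formula).** *Let $R$ be irreducible and $u\le v$.*

(a) *If all the $q_\beta$ and $q_\beta^*$ have the same value, then (P) holds if and only if $X^u$ is smooth at $v$.*

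(b) *Otherwise, (P) holds if and only if both $X^u$ and $\check X^u$ are smooth at $v$. An equivalent condition is that $X^u$ is smooth at $v$ and $S(u,v)$ contains exactly $\ell_{\rm sh}(v)-\ell_{\rm sh}(u)$ short roots.*

(c) *If (P) fails, then $(\mathcal A_v\phi)(1)\neq\prod_{\beta\in S(u,v)}c_\beta$ for every $\phi$ of the form (3).*

By Theorem A(b), this also decides the corresponding formula for $\tilde m_{u,v}$.

Theorem A removes the hypotheses "split" and "regular" from [NN]. The main new statements are Theorem B, which to my knowledge is new even for $GL_n$, and Theorem C(b). Theorem C(a) is the theorem of [AMSS]; it comes out of the same proof, without motivic Chern classes.

The criterion of [AMSS] does not carry over to non-split groups. For example, in type $B_2$ let $(u,v)=(s_i,s_is_js_i)$ with $i\ne j$. Then $S(u,v)$ consists of two roots of the same length, while $\ell_{\rm sh}(v)-\ell_{\rm sh}(u)=1$. So with unequal parameters, as for unramified $SU_4$, (P) fails for both choices of $i$. For one of these choices $X^u$ is smooth at $v$.

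In §6 we also show that Conjectures 1 and 2, as stated in [NN], are false in type $D_4$.

**Method.** The proofs rest on a congruence along walls (Proposition 2) and a Liouville argument. With equal parameters, the congruence is a form of the Goresky–Kottwitz–MacPherson condition, which underlies the proofs of the denominator bound in [AMSS, BBHS]. The description of Hecke algebras by residue conditions goes back to [GKV]. Kumar's smoothness criterion was used in the split case by Naruse and by [AMSS].

## 2. Yang–Baxter elements along walls

A direct computation gives
$$c_\beta+c_{-\beta}=1+t_\beta.\tag{4}$$
The group $W$ acts on $\mathbb C(T)$ by $w(z^\lambda)=z^{w\lambda}$, so $w(c_\gamma)=c_{w\gamma}$.

Let $D$ be a $\beta$-wall. If $f\in\mathbb C(T)$ has no pole along $D$, write $f|_D\in\mathbb C(D)$ for its restriction. We use two properties.

**(W1)** The functions $c_{\pm\beta}$ have simple poles along $D$. For $\gamma\ne\pm\beta$, the function $c_\gamma$ has neither a zero nor a pole along $D$, because $z^\gamma$ is nonconstant on $D$.

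**(W2)** The reflection $s_\beta$ fixes $D$ pointwise. This follows from $z^{s_\beta\lambda}=z^\lambda(z^\beta)^{-\langle\lambda,\beta^\vee\rangle}$ and (1). Hence $c_{s_\beta\gamma}^{-1}|_D=c_\gamma^{-1}|_D$ for all $\gamma\in R$.

Let $\mathcal B=\mathbb C[c_\beta:\beta\in R^+]$. For $f\in\mathcal B$, let $f(0)$ be the limit of $f$ as $z^\alpha\to0$ for all simple $\alpha$. Thus $c_\beta(0)=1$ for $\beta\in R^+$.

**Lemma 1.** *If $f\in\mathcal B$ has no pole along any wall, then $f$ is the constant $f(0)$.*

*Proof.* The function $f$ has no poles on $T$, so it is a Laurent polynomial. Choose a cocharacter $\xi$ of $T$ that takes distinct values on the set consisting of $0$ and the exponents of $f$, and that vanishes on no root. Each $c_\beta(\xi(y))$ has finite limits at $y=0$ and $y=\infty$. The same therefore holds for the Laurent polynomial $f(\xi(y))$, which must be constant. By the choice of $\xi$, $f$ is constant. ∎

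Let $H$ be the Hecke algebra of $W$ over $\mathbb C$, with basis $h_w$ and quadratic relations $(h_s-1)(h_s+t_\alpha)=0$ for $s=s_\alpha$. We work in $\mathbb C(T)\otimes H$, where $\mathbb C(T)$ is central and $W$ acts on the coefficients only.

For any word $\mathbf s=(s_1,\dots,s_n)$ in the simple reflections, reduced or not, put $\beta_j=s_1\cdots s_{j-1}\alpha_j$ and
$$Z(\mathbf s)=\Big(1+\frac{h_{s_1}-1}{c_{\beta_1}}\Big)\cdots\Big(1+\frac{h_{s_n}-1}{c_{\beta_n}}\Big).$$
By (W1), $Z(\mathbf s)$ has no pole along any wall. Put
$$R(v)=\{\beta\in R^+:v^{-1}\beta<0\}=\{\beta\in R^+:s_\beta v<v\},\qquad C_v=\prod_{\beta\in R(v)}c_\beta .$$
If $\mathbf s$ is a reduced word for $v$, then the $\beta_j$ list $R(v)$ without repetition, and
$$C_vZ(\mathbf s)=(h_{s_1}+c_{\beta_1}-1)\cdots(h_{s_n}+c_{\beta_n}-1).\tag{5}$$
This element has coefficients in $\mathcal B$, and its value at $0$ is $h_v$.

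**Proposition 2.**

(i) *$Z(\mathbf s)$ depends only on the product $v$ of the word. Call it $Z_v$.*

(ii) *For every $\beta$-wall $D$ and every $v\in W$, we have $Z_v|_D=Z_{s_\beta v}|_D$.*

Part (i) is the well-known Yang–Baxter relation, but it is convenient to prove the two parts together.

*Proof.* If $\mathbf s$ has product $w$, then $Z(\mathbf s\mathbf s')=Z(\mathbf s)\,w(Z(\mathbf s'))$. From (4) and $(h_s-1)^2=-(1+t_\alpha)(h_s-1)$ we get $Z(s,s)=1$.

Suppose $\beta_j=\beta$, and let $\mathbf s^j$ be $\mathbf s$ with its $j$th letter deleted. The product of $\mathbf s^j$ is $s_\beta$ times that of $\mathbf s$. Its roots are $\beta_1,\dots,\beta_{j-1},s_\beta\beta_{j+1},\dots,s_\beta\beta_n$. By (W1) and (W2),
$$Z(\mathbf s)|_D=Z(\mathbf s^j)|_D\quad\text{for every $\beta$-wall }D.\tag{6}$$

We prove (i) for words of length at most $n$, by induction on $n$. Consider a non-reduced word of length $n$, and let $\mathbf s's$ be its shortest non-reduced prefix. By induction we may replace $\mathbf s'$ by a reduced word for the same element that ends in $s$. We may then cancel $ss$. This shortens the word without changing $Z$.

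It remains to compare two reduced words $\mathbf s,\mathbf s'$ of length $n$ for the same element $v$. Put $\Delta=C_v(Z(\mathbf s)-Z(\mathbf s'))$. Its only possible poles are along $\beta$-walls $D$ with $\beta\in R(v)$, where $C_v$ has a simple pole. By (6) and induction, $Z(\mathbf s)$ and $Z(\mathbf s')$ have the same restriction to such a $D$. So $\Delta$ has no poles, and Lemma 1 gives $\Delta=\Delta(0)=h_v-h_v=0$.

For (ii), we may assume $s_\beta v<v$. Then apply (6) to a reduced word for $v$. ∎

Let $Y_v=C_vZ_v$. For split $G$ this is the Yang–Baxter basis of [NN]. Writing $[h_u]$ for the coefficient of $h_u$, we claim that
$$(\mathcal A_v\varphi_u)(w)=[h_u]\,(Y_vh_w).\tag{7}$$
Both sides equal $\delta_{u,w}$ when $v=1$. If $sv>v$, then $Y_{sv}=(h_s+c_\alpha-1)\,s(Y_v)$. So $g_{u,v}=[h_u](Y_vh_w)$ satisfies, for $su>u$,
$$g_{u,sv}=(c_\alpha-1)\,s(g_{u,v})+t_\alpha\,s(g_{su,v}),\qquad g_{su,sv}=s(g_{u,v})+(c_\alpha-t_\alpha)\,s(g_{su,v}).$$
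The left side of (7) satisfies the same recursion, by (2) and $\mathcal A_{sv}=\mathcal A_v\circ\mathcal A_s$. This proves (7).

Since $b_{u,v}=(\mathcal A_v\varphi_u)(1)$, we obtain $Y_v=\sum_ub_{u,v}h_u$. By (5), we have $b_{v,v}=1$, and $b_{u,v}=0$ unless $u\le v$. Also $b_{u,v}(0)=\delta_{u,v}$.

For $\phi\in\mathbb C^W$ write
$$\Phi_v=(\mathcal A_v\phi)(1)=\sum_x\phi(x)\,b_{x,v}.$$
This is a polynomial in the $c_\gamma$, $\gamma\in R(v)$. The quotient $\Phi_v/C_v$ has no pole along any wall, and Proposition 2 gives
$$\frac{\Phi_v}{C_v}\bigg|_D=\frac{\Phi_{s_\beta v}}{C_{s_\beta v}}\bigg|_D\qquad\text{for every $\beta$-wall }D.\tag{8}$$

## 3. Proof of Theorem A

For (a), multiply out (5) from left to right. Use $h_xh_s=h_{xs}$ if $xs>x$, and $h_xh_s=(1-t_\alpha)h_x+t_\alpha h_{xs}$ if $xs<x$.

For (b) and (c), let $\Omega\subset W$ and put
$$p^\Omega_{u,v}=\sum_{y\in\Omega}\varepsilon_y\varepsilon_v\,b_{u,y}\,b_{vw_0,yw_0}\in\mathcal B .$$
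Since $R(yw_0)=R^+\setminus R(y)$, we have $C_yC_{yw_0}=C_{w_0}$. Therefore
$$p^\Omega_{u,v}=\varepsilon_vC_{w_0}\sum_{y\in\Omega}\varepsilon_y\,\frac{b_{u,y}}{C_y}\cdot\frac{b_{vw_0,yw_0}}{C_{yw_0}}.$$
Suppose $s_\beta\Omega=\Omega$, and let $D$ be a $\beta$-wall. By (8), the terms $y$ and $s_\beta y$ of the last sum cancel on $D$. As $C_{w_0}$ has only a simple pole there, $p^\Omega_{u,v}$ has no pole along $D$.

Take $\Omega=W$. Lemma 1 gives $p^W_{u,v}=p^W_{u,v}(0)=\delta_{u,v}$. Since $(a_{u,v})$ is the inverse of $(b_{u,v})$, this is the first identity in (b). The Möbius function of the Bruhat order is $\varepsilon_x\varepsilon_v$ [Ve], so
$$\tilde m_{u,v}=\sum_{x\le v}a_{u,x}\varepsilon_x\varepsilon_v=\varepsilon_u\varepsilon_v\sum_{x\le v}b_{xw_0,uw_0}=\varepsilon_u\varepsilon_v\,m_{vw_0,uw_0}.$$

Now let $\Omega$ be a coset as in (c). By (b),
$$\Pi_\Omega\varphi_u=\sum_{y\in\Omega}b_{u,y}f_y=\sum_vp^\Omega_{u,v}\varphi_v .$$
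The entries $p^\Omega_{u,v}$ have no pole along any wall through $\tau$, so they are regular at $\tau$. By continuity, the $\Pi_\Omega(\tau)$ are orthogonal idempotents with sum $1$, and $\Pi_\Omega(\tau)$ has trace, hence rank, $|\Omega|$.

The matrix $(p^\Omega_{u,v})_{u,v\in\Omega}$ is unitriangular. So restriction of functions to $\Omega$ maps the image of $\Pi_\Omega(\tau)$ onto $\mathbb C^\Omega$, and is therefore an isomorphism. Hence the $f_v^\tau$ exist, are unique, and form a basis. Comparing values on $\Omega$ gives
$$\Pi_\Omega(\tau)\varphi_u=\sum_{v\in\Omega}p^\Omega_{u,v}(\tau)f_v^\tau .$$
Summing over the cosets proves (c). ∎

## 4. Proof of Theorem B

### 4.1. Leading terms

Let $\sigma_+=1\in T$. Define $\sigma_-\in T$ on simple roots by $\sigma_-^\alpha=-1$ if $q^*_\alpha\ne q_\alpha$, and $\sigma_-^\alpha=1$ otherwise. By (W2), $\sigma_-$ is fixed by the simple reflections, hence by $W$. So the same rule gives $\sigma_-^\beta$ for every root $\beta$. In particular, every wall contains $\sigma_+$ or $\sigma_-$.

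Fix $\sigma\in\{\sigma_+,\sigma_-\}$ and put
$$\kappa_\gamma=\tfrac12(1-\mu_\gamma\sigma^\gamma)(1+\nu_\gamma\sigma^\gamma)=\tfrac12\big(1-t_\gamma+\sigma^\gamma(\nu_\gamma-\mu_\gamma)\big),\qquad\kappa(w)=\prod_{\gamma\in R(w)}\kappa_\gamma .\tag{9}$$
The numbers $\kappa_\gamma$ are nonzero and $W$-invariant. If $q^*_\gamma=q_\gamma$, then $\kappa_\gamma=1-t_\gamma$.

For a real linear form $\xi$ on $Q$ and $\eta>0$, define $z_\eta\in T$ by $z_\eta^\lambda=\sigma^\lambda\exp(-\eta\,\xi(\lambda))$. If $\xi(\gamma)>0$, then $c_\gamma$ is regular at $z_\eta$, and as $\eta\to0$,
$$c_\gamma(z_\eta)=\frac{\kappa_\gamma}{\eta\,\xi(\gamma)}+O(1).\tag{10}$$

For $u\le v$, fix a reduced word $s_1\cdots s_n$ for $v$ and put
$$E_{u,v}=\sum_L\ \prod_{j\notin L}\beta_j^{-1},$$
where $L\subset\{1,\dots,n\}$ runs over the subwords that are reduced words for $u$. We regard $E_{u,v}$ as a rational function of $\xi$, homogeneous of degree $\ell(u)-\ell(v)$.

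**Lemma 3.** *Let $u\le v$, let $\phi$ have the form (3), and let $\xi$ be positive on $R(v)$. Then $E_{u,v}(\xi)>0$ and*
$$\lim_{\eta\to0}\eta^{\ell(v)-\ell(u)}\,\Phi_v(z_\eta)=\frac{\kappa(v)}{\kappa(u)}\,E_{u,v}(\xi).$$

*Proof.* By the subword property, $E_{u,v}(\xi)$ is a nonempty sum of positive terms. Expand (5) as
$$Y_v=\sum_{L\subset\{1,\dots,n\}}\ \prod_{j\notin L}(c_{\beta_j}-1)\prod_{j\in L}h_{s_j}.$$
The term indexed by $L$ is $O(\eta^{|L|-n})$. It can involve an $h_x$ with $x\ge u$ only if $|L|\ge\ell(u)$. When $|L|=\ell(u)$, it does so only if $L$ is a reduced word for $u$. In that case $\prod_{j\in L}h_{s_j}=h_u$, and $W$-invariance gives $\prod_{j\notin L}\kappa_{\beta_j}=\kappa(v)/\kappa(u)$. Now apply (10). ∎

### 4.2. The poles

Let $D$ be a $\beta$-wall. If $\beta\notin R(v)$, then $\Phi_v$ has no pole along $D$.

Suppose $\beta\in R(v)$, and put $y=s_\beta v$, so that $\beta\notin R(y)$. Along $D$, the function $C_v$ has a simple pole, and $C_y$ has neither a zero nor a pole. By (8), $\Phi_v$ has at most a simple pole along $D$, and it has one exactly when $\Phi_y|_D\ne0$.

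If $u\not\le y$, then $\Phi_y=0$ and there is no pole.

If $u\le y$, let $\operatorname{ht}$ denote the height, and put
$$\xi(\lambda)=\operatorname{ht}(y^{-1}\beta)\operatorname{ht}(\lambda)-\operatorname{ht}(\beta)\operatorname{ht}(y^{-1}\lambda).$$
Then $\xi(\beta)=0$. Both $\beta$ and $y^{-1}\beta$ are positive roots, so $\xi$ is positive on $R(y)$. Choose $\sigma\in\{\sigma_\pm\}$ lying on $D$. The curve $z_\eta$ then lies in $D$. The function $\Phi_y$ is regular at $z_\eta$, and by Lemma 3 it is nonzero there for small $\eta$. Hence $\Phi_y|_D\neq0$, and the pole is present.

This proves the main assertion. Part (a) is the case $\phi=\varphi_u$ or $\phi=\psi_u$. Part (b) follows from Theorem A(b) and $S(vw_0,uw_0)=S'(u,v)$.

For (c), formula (7) shows that $(\mathcal A_v\varphi_u)(w)=\Phi_v$ for the function $\phi_{u,w}(x)=[h_u](h_xh_w)$. It therefore suffices to show that $uw^{-1}$ is the least element of the support of $\phi_{u,w}$. This is clear for $w=1$. If $w=w's>w'$ with $s=s_\alpha$, then
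$$\phi_{u,w}=\begin{cases}t_\alpha\,\phi_{us,w'}&\text{if }us>u,\\ \phi_{us,w'}+(1-t_\alpha)\,\phi_{u,w'}&\text{if }us<u.\end{cases}$$
By induction, the supports of $\phi_{us,w'}$ and $\phi_{u,w'}$ have least elements $uw^{-1}$ and $uw'^{-1}$ respectively. In the second case, $\gamma=-u\alpha$ is positive, and so is $(uw^{-1})^{-1}\gamma=-w\alpha$. Hence $uw'^{-1}=s_\gamma uw^{-1}>uw^{-1}$. This completes the induction. ∎

## 5. Proof of Theorem C

We use Kumar's criterion [Ku, Theorem 5.5(b)]. Combined with the localization formula $[X^u]|_v=E_{u,v}\prod_{\beta\in R(v)}\beta$ of Andersen–Jantzen–Soergel and Billey [Bi], it reads as follows for $u\le v$:
$$X^u\text{ is smooth at }v\iff E_{u,v}\prod_{\beta\in S(u,v)}\beta=1.\tag{K}$$
For $\check X^u$, one replaces every root by its coroot.

### 5.1. Necessity

Let $k$ be $\ell_{\rm sh}(v)-\ell_{\rm sh}(u)$ minus the number of short roots in $S(u,v)$. Put
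$$d=E_{u,v}\prod_{\beta\in S(u,v)}\beta,$$
and let $\check d$ be the same expression formed with coroots. Normalize the invariant form so that $\beta^\vee=\beta$ for long roots and $\beta^\vee=r\beta$ for short roots, where $r\in\{2,3\}$. Each term of $E_{u,v}$ has exactly $\ell_{\rm sh}(v)-\ell_{\rm sh}(u)$ short roots in its denominator. So $\check d=r^{-k}d$. In simply-laced type, $k=0$ and $\check d=d$. By (K),
$$X^u\text{ and }\check X^u\text{ are both smooth at }v\iff d=1\text{ and }k=0.\tag{11}$$
This proves that the two conditions in (b) are equivalent.

Now suppose that $\Phi_v=\prod_{\beta\in S(u,v)}c_\beta$ for some $\phi$ of the form (3). Compare leading terms along $z_\eta$, using Lemma 3 and (10), for all $\xi$ positive on $R^+$. The orders give $|S(u,v)|=\ell(v)-\ell(u)$. The coefficients give
$$d\cdot\frac{\kappa(v)}{\kappa(u)}=\prod_{\beta\in S(u,v)}\kappa_\beta .$$
In particular $d$ is a constant, and it is positive. If $R$ is simply laced, or if all the parameters are equal, then the $\kappa_\beta$ all coincide. So $d=1$, which is what we need in these cases.

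Assume now that there are two root lengths and that the parameters are not all equal. Put $\rho=\kappa_{\rm short}/\kappa_{\rm long}$. The last equation becomes
$$d\,\rho^{k}=1,\qquad\text{for both }\sigma=\sigma_+\text{ and }\sigma=\sigma_-.\tag{12}$$
By (11) and (12), it suffices to prove $k=0$. For a long root $\beta$, some root pairs to $1$ with $\beta^\vee$. So $q^*_{\rm long}=q_{\rm long}$ by (1). This leaves two cases.

*Case 1: $q^*_{\rm short}\ne q_{\rm short}$.* By (9), the two values of $\rho$ are
$$\rho_\pm=\frac{(1-t_{\rm short})\pm(\nu_{\rm short}-\mu_{\rm short})}{2(1-t_{\rm long})}.$$
Both brackets in the numerator are positive, so $|\rho_-|<\rho_+$. But (12) gives $\rho_-^k=\rho_+^k$. Hence $k=0$.

*Case 2: $q^*_{\rm short}=q_{\rm short}\ne q_{\rm long}$.* We have
$$d\prod_{\beta\in R(v)\setminus S(u,v)}\beta=\sum_L\prod_{j\in L}\beta_j,$$
with $L$ as in the definition of $E_{u,v}$. The right side is an integer polynomial in the simple roots. Every root is primitive in $Q$, so Gauss's lemma shows that $d$ is an integer.

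On the other hand, $\rho=(1-q_{\rm short}^{-1})/(1-q_{\rm long}^{-1})$ is rational, differs from $1$, and lies strictly between $\frac12$ and $2$. Thus neither $\rho$ nor $\rho^{-1}$ is an integer, and so $\rho^j$ is not an integer for any $j\ne0$. By (12), $k=0$.

### 5.2. Sufficiency

For $x\in[u,v]$ put $N(x)=R(x)\setminus S(u,x)$.

**Lemma 4.** *Suppose $X^u$ is smooth at $v$, and let $u\le y=s_\beta x<x\le v$. Then there is a bijection $N(x)\to N(y)$ that preserves classes modulo $\mathbb Z\beta$.*

*Proof.* Regard $T$ as the maximal torus of the adjoint group with root system $R$. The singular locus of $X^u$ is closed and $B^-$-stable. If it contained some $w\le v$, it would contain $X^w$, and hence $v$. So $X^u$ is smooth at every $w\in[u,v]$.

The tangent weights of the flag variety at such a $w$ are the $\gamma\in R(w)$ and the $-\gamma$ with $\gamma\in R^+\setminus R(w)$. The line of weight $\pm\gamma$ is tangent to the $T$-stable curve joining $w$ to $s_\gamma w$. This curve lies in $X^u$ whenever $s_\gamma w\ge u$. So the weights of the normal space to $X^u$ at $w$ form a subset of $N(w)$. Comparing degrees in (K) gives $|N(w)|=\ell(u)=\operatorname{codim}X^u$. The normal weights are therefore exactly $N(w)$.

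The curve joining $x$ to $y$ lies in the smooth locus of $X^u$, since a closed $T$-stable set that meets the curve contains one of its endpoints. The subtorus $\{z^\beta=1\}$, whose character group is $Q/\mathbb Z\beta$, fixes the curve pointwise. Its weights on the normal bundle of $X^u$ are constant along the curve. Compare the fibres at $x$ and $y$. ∎

Assume the smoothness condition of (a) or (b), as appropriate. We claim that, for $x,y,\beta$ as in Lemma 4 and every $\beta$-wall $D$,
$$\prod_{\gamma\in N(x)}c_\gamma^{-1}\Big|_D=\prod_{\gamma\in N(y)}c_\gamma^{-1}\Big|_D .\tag{13}$$
Note that $\beta$ lies in neither $N(x)$ nor $N(y)$.

In case (a), $D=\{z^\beta=1\}$ and $c_\gamma^{-1}|_D$ depends only on $\gamma$ modulo $\mathbb Z\beta$. So (13) follows from Lemma 4.

In case (b), suppose first that $\beta$ is long. Let $\gamma$ and $\gamma'=\gamma+j\beta$ correspond under the bijection of Lemma 4. The integers $\langle\gamma,\beta^\vee\rangle$ and $\langle\gamma',\beta^\vee\rangle$ lie in $\{0,\pm1\}$ and differ by $2j$. Hence $\gamma'=\gamma$ or $\gamma'=s_\beta\gamma$.

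If $\beta$ is short, then $\beta^\vee$ is long in $R^\vee$. Applying Lemma 4 and the same argument to $\check X^u$, we again get a bijection $N(x)\to N(y)$ that sends each $\gamma$ to $\gamma$ or $s_\beta\gamma$. In both situations, (13) follows from (W2).

We now prove (P) for $(u,x)$, for all $x\in[u,v]$, by induction on $\ell(x)$. Put
$$\Delta=m_{u,x}-\prod_{\gamma\in S(u,x)}c_\gamma=C_x\Big(\frac{m_{u,x}}{C_x}-\prod_{\gamma\in N(x)}c_\gamma^{-1}\Big)\in\mathcal B .$$
Its only possible poles are along $\beta$-walls $D$ with $\beta\in R(x)$. Put $y=s_\beta x$. By (8) for $\phi=\psi_u$, the first term in the bracket restricts on $D$ to $(m_{u,y}/C_y)|_D$.

* If $y\not\ge u$, this restriction is zero. The second term also vanishes on $D$, because $\beta\in N(x)$.
* If $y\ge u$, it equals $\prod_{\gamma\in N(y)}c_\gamma^{-1}|_D$ by induction. By (13), this is the restriction of the second term.

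So the bracket vanishes on $D$, and $\Delta$ has no poles. Lemma 1 gives $\Delta=\Delta(0)=1-1=0$.

This proves (a) and (b). Part (c) follows, because §5.1 derived the smoothness condition from a product formula for any $\phi$ of the form (3). ∎

## 6. The conjectures stated by Nakasuji and Naruse

Conjecture 1 of [NN], taken from [BN1], asserts (P) for split simply-laced groups under the sole hypothesis $|S(u,v)|=\ell(v)-\ell(u)$. Conjecture 2 is the dual statement for $\tilde m$.

**Proposition 5.** *Both statements are false in type $D_4$.*

*Proof.* Number the simple roots so that $\alpha_2$ is the central node, and let $\theta$ be the highest root. Take
$$u=s_2,\qquad v=s_\theta=s_2\,s_1s_3s_4\,s_2\,s_1s_3s_4\,s_2,\qquad\ell(v)=9 .$$
The root $\theta$ is the second fundamental weight, so $x\ge s_2$ if and only if $x\theta\ne\theta$. For $\beta\in R^+$, we have $s_\beta v\theta=-s_\beta\theta$, which equals $\theta$ only when $\beta=\theta$. Thus $S(u,v)=R(v)\setminus\{\theta\}$ has $8=\ell(v)-\ell(u)$ elements.

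The three letters $s_2$ carry the roots $\alpha_2$, $\theta$ and $\theta-\alpha_2$. Their sum is $2\theta$, so $E_{u,v}\prod_{\beta\in S(u,v)}\beta=2$. By Lemma 3 and (10), the ratio of the two sides of (P) tends to $2$ along $z_\eta$. So (P) fails. By Theorem A(b), Conjecture 2 fails for the pair $(vw_0,uw_0)$. ∎

This agrees with [AMSS], since $X^u$ is singular at $v$ by (K). Kumar already noted that Schubert divisors can behave in this way [Ku, Remarks 5.6(3)]. The displayed word is "good" in the sense of [BN1]. So the example also shows that the good-word theorem there (Theorem 2 of the arXiv version), and its consequence for $D_4$, need a stronger hypothesis. The version of the conjecture in [BN2], which assumes that a Kazhdan–Lusztig polynomial equals $1$, is not affected.
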